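\documentclass[a4paper,10pt]{revtex4}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Exact lower bounds of the uncertainty product for all widths of the oscillator with position-momentum coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in any state of the Hamiltonian $\hat H=\frac{\hat p^2}{2m}+\frac12m\omega^2\hat x^2+\frac\mu2(\hat x\hat p+\hat p\hat x)$ with $|\mu|<\omega$, the period-averaged probability of finding the position or the momentum in a set of given length never exceeds its maximum in the ground state. This determines the exact lower bound of the uncertainty product for every pair of widths compatible with majorization. In particular, sets carrying the probabilities $\alpha$ and $\beta$ have lengths whose product is at least $4\erf^{-1}(\alpha)\erf^{-1}(\beta)\,\hbar\omega/\sqrt{\omega^2-\mu^2}$. The proof rests on a comparison theorem for supersymmetric partners with an arbitrary increasing superpotential, which orders all the eigenstates. The probability bound extends to coupled oscillators with rationally independent frequencies, and fails at a $1:3$ resonance. We also prove that the bound $\Delta x\Delta p\ge\hbar\omega/(2\sqrt{\omega^2-\mu^2})$ holds, in stationary states and on time average, for every quadratically confining potential with $V''\le m\omega^2$.
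\end{abstract}
\maketitle

\section{Hamiltonian and probability densities}

The relation $\Delta x\Delta p\ge\hbar/2$ holds in every state~\cite{heis}, but a given dynamics may impose a stronger restriction. For the Hamiltonian
\begin{equation}
\hat H=\frac{\hat p^2}{2m}+\frac12m\omega^2\hat x^2+\frac\mu2(\hat x\hat p+\hat p\hat x),\qquad |\mu|<\omega,\label{ham}
\end{equation}
Hamdouni~\cite{hamd} obtained
\begin{equation}
\Delta x\Delta p\ge\frac{\hbar\omega}{2\Omega},\qquad \Omega=\sqrt{\omega^2-\mu^2},\label{old}
\end{equation}
by computing the variances in the eigenstates and in the coherent states. For $\mu\ne0$ this cannot hold in every state at every instant, since a real Gaussian wave function has $\Delta x\Delta p=\hbar/2$ whatever the Hamiltonian. Moreover, a large variance does not prevent most of the probability from lying in a very small set. We shall derive an exact bound on the probability of every set. It applies to all states after averaging over one period, and it contains (\ref{old}) for stationary states as a special case.

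As in Ref.~\cite{hamd}, let $\hat a=[m(\Omega+i\mu)\hat x+i\hat p]/\sqrt{2m\hbar\Omega}$, so that $\hat H=\hbar\Omega(\hat a^\dag\hat a+\frac12)$. In terms of the quadratures $\hat X_\phi=(e^{-i\phi}\hat a+e^{i\phi}\hat a^\dag)/\sqrt2$ we have
\begin{equation}
\hat x=\ell_x\hat X_0,\qquad \hat p=\ell_p\hat X_\theta,\qquad \ell_x=\sqrt{\frac{\hbar}{m\Omega}},\qquad \ell_p=\omega\sqrt{\frac{m\hbar}{\Omega}},\qquad \ell_x\ell_p=\frac{\hbar\omega}{\Omega},
\end{equation}
where $e^{i\theta}=(-\mu+i\Omega)/\omega$. In the eigenstate $|n\rangle$ every quadrature has the density $h_n^2$, with
\begin{equation}
h_n(\xi)=(2^nn!\sqrt\pi)^{-1/2}H_n(\xi)e^{-\xi^2/2}.
\end{equation}
These functions obey the ladder relations
\begin{equation}
h_n'=\sqrt{2n}\,h_{n-1}-\xi h_n,\qquad h_{n-1}'=\xi h_{n-1}-\sqrt{2n}\,h_n.\label{ladder}
\end{equation}

Consider any state $\hat\rho$, pure or mixed, with populations $\rho_n=\langle n|\hat\rho|n\rangle$. Averaging over the period $2\pi/\Omega$ removes its off-diagonal elements. The averaged densities of position and momentum are therefore
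\begin{equation}
f_x(x)=\frac1{\ell_x}\sum_n\rho_nh_n^2(x/\ell_x),\qquad f_p(p)=\frac1{\ell_p}\sum_n\rho_nh_n^2(p/\ell_p).\label{dens}
\end{equation}
In a stationary state, for instance a thermal state, they are the ordinary densities.

We write $|E|$ for the Lebesgue measure, or length, of a measurable set $E$. The concentration of a density $f$ is
\begin{equation}
C_f(L)=\sup_{|E|=L}\int_Ef .
\end{equation}
One says that $f$ is majorized by $g$, written $f\prec g$, if $C_f(L)\le C_g(L)$ for all $L$~\cite{hlp}. We denote the concentration of $h_n^2$ by $C_n$, so that $C_0(L)=\erf(L/2)$. Our first aim is to order the functions $C_n$.

\section{Constructing the comparison function}

The argument works for a general superpotential. Let $W(y)$ be continuously differentiable with $W'>0$, and let $(u,v)$ be a nonzero real solution of
\begin{equation}
u'=v-Wu,\qquad v'=Wv-u.\label{dirac}
\end{equation}
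We assume that $u$ and $v$ are square integrable and that $(1+|W|)(u^2+v^2)\to0$ as $y\to\pm\infty$. They are eigenfunctions of the supersymmetric partners $-d^2/dy^2+W^2\mp W'$~\cite{susy}. By (\ref{ladder}), an example is
\begin{equation}
u=h_n(y/\sqrt{2n}),\qquad v=h_{n-1}(y/\sqrt{2n}),\qquad W=y/(2n),\qquad n\ge1.\label{example}
\end{equation}
Fix a level $\lambda>0$ and write $z_{(+)}=\max(z,0)$. We shall compare the integrals of $(u^2-\lambda)_{(+)}$ and $(v^2-\lambda)_{(+)}$ by expressing the difference of the integrands as a derivative plus a nonnegative term.

Set $c=uv$, $\sigma=u^2+v^2$ and $r=\sigma-2Wc$. Equation (\ref{dirac}) gives
\begin{equation}
c'=v^2-u^2,\qquad \sigma'=2Wc',\qquad r'=-2W'c.\label{csr}
\end{equation}
The first relation shows that $u$ and $v$ have the same norm. Since they cannot vanish together, the zeros of $c$ are simple, and $r=\sigma>0$ at each of them. Also $r\to0$ at infinity. On a maximal interval where $c>0$, the function $r$ decreases strictly to a nonnegative value. On one where $c<0$, it increases strictly from a nonnegative value. Hence
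\begin{equation}
r(y)>0\quad\text{for all }y.
\end{equation}
Let $Z$ be the closed set where $u^2=v^2$. On $Z$ we have $\sigma=2|c|>0$, $c'=0$ and $c''=2W\sigma-4c$, which gives $|c|''=-2r<0$. Each point of $Z$ is thus a strict local maximum of $|c|$ and is isolated in $Z$.

For $(s,\sigma)$ in the open cone $\sigma>2|s|$, define
\begin{equation}
\delta=\sqrt{\sigma^2-4s^2},\qquad z_\pm=\frac{\sigma\pm\delta}{2},\qquad S(s,\sigma)=\frac{(z_+-\lambda)_{(+)}-(z_--\lambda)_{(+)}}{\delta}.
\end{equation}
The function $S$ is even in $s$, locally Lipschitz, and takes values in $[0,1]$. It equals $0$ for $z_+\le\lambda$ and $1$ for $z_-\ge\lambda$. In the remaining region,
\begin{equation}
S=\frac{z_+-\lambda}{\delta},\qquad \partial_\sigma S=\frac{\lambda\sigma-2s^2}{\delta^3}.\label{Sder}
\end{equation}
Since $(\lambda-z_-)(z_+-\lambda)=\lambda\sigma-\lambda^2-s^2$, this region is bounded by the parabola $\lambda\sigma=\lambda^2+s^2$. At the point $(c(y),\sigma(y))$ the numbers $z_\pm$ are $u^2$ and $v^2$ in some order. For $y\notin Z$ it follows that
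\begin{equation}
S(c,\sigma)\,c'=(v^2-\lambda)_{(+)}-(u^2-\lambda)_{(+)}.
\end{equation}

We now introduce the comparison function
\begin{equation}
J(y)=\int_0^{c(y)}S\bigl(s,\,r(y)+2W(y)s\bigr)\,ds .
\end{equation}
The path of integration is the segment from $(0,r)$ to $(c,\sigma)$. Because $r>0$, it lies in the open cone, except for its endpoint when $y\in Z$. By dominated convergence $J$ is continuous, and $|J|\le|c|\to0$ at infinity. The segment meets the parabola at most twice, so for $y\notin Z$ we may differentiate under the integral. Using (\ref{csr}), we obtain
\begin{equation}
J'=(v^2-\lambda)_{(+)}-(u^2-\lambda)_{(+)}-2W'D,\qquad D=\int_0^c(c-s)\,\kappa(s)\,ds,\label{Jder}
\end{equation}
where $\kappa(s)$ is the value of $\partial_\sigma S$ at $(s,r+2Ws)$.

The essential step is to show that $D\ge0$, although $\kappa$ may change sign. Fix $y\notin Z$ and put $w=W(y)$. Reversing the signs of $c$, $s$ and $w$ leaves $D$ unchanged, so we may assume $c>0$. Then
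\begin{equation}
D=\int_0^cI(s)\,ds,\qquad I(s)=\int_0^s\kappa(s')\,ds'.\label{DI}
\end{equation}
From here on, $\sigma$, $\delta$, $z_\pm$ and $S$ are evaluated on the line $\sigma=r+2ws$. For $s>0$, the function $\kappa$ vanishes outside the set
\begin{equation}
\Gamma=\{s>0:\ s^2-2w\lambda s+\lambda(\lambda-r)<0\}.
\end{equation}
If $\Gamma$ is empty, then $D=0$. Otherwise $\Gamma=(s_0,s_1)$ with $s_0\ge0$, and $I$ vanishes for $s\le s_0$. We claim that $I(s)>0$ for $s_0<s\le c$.

On $\Gamma$ the numerator in (\ref{Sder}) satisfies $\lambda\sigma-2s^2>\lambda^2-s^2$. This proves the claim when $s_1\le\lambda$.

Suppose then that $s_1>\lambda$. At $s_1$ we have $\sigma=\lambda+s_1^2/\lambda>2s_1$, so the line stays in the open cone for $0\le s\le s_1$. One of the numbers $z_\pm$ equals $\lambda$ at $s_1$, and their product is $s_1^2>\lambda^2$. Hence $z_-=\lambda$ and $S=1$ there. The numerator $\lambda r+2w\lambda s-2s^2$ changes sign only once for $s>0$, from positive to negative. It is therefore enough to prove that $I(s_1)>0$.

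On $\Gamma$, the expression $S=(z_+-\lambda)/\delta$ is homogeneous of degree zero in $(s,\sigma,\lambda)$. Euler's relation reads $s\,\partial_sS+\sigma\,\partial_\sigma S=\lambda/\delta$, and along the line it becomes $s\,dS/ds=\lambda/\delta-r\kappa$. Since $1-S=(\lambda-z_-)/\delta$, we find
\begin{equation}
r\kappa=\frac{z_-}{\delta}+\frac{d}{ds}\bigl[s(1-S)\bigr].
\end{equation}
Integration over $\Gamma$ gives
\begin{equation}
rI(s_1)=\int_{s_0}^{s_1}\frac{z_-}{\delta}\,ds-s_0\bigl(1-S(s_0)\bigr),\label{Itot}
\end{equation}
which is positive if $s_0=0$.

It remains to treat $s_0>0$. In that case $s_0+s_1=2w\lambda$ and $s_0s_1=\lambda(\lambda-r)$, so that $w>0$, $r<\lambda$ and $s_0<\lambda$. On $[0,s_0]$ we have $z_-\le s<\lambda$, and since these points are outside $\Gamma$, also $z_+\le\lambda$. Equality holds at $s_0$, where $S=0$. Writing $s_0=\int_0^{s_0}(z_+-z_-)\,ds/\delta$, we turn (\ref{Itot}) into
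\begin{equation}
rI(s_1)=\int_0^{s_1}\frac{z_-}{\delta}\,ds-\int_0^{s_0}\frac{z_+}{\delta}\,ds.\label{two}
\end{equation}
Put $\eta_\pm=\sqrt{z_\pm}$, so that $\eta_+\eta_-=s$ and $\eta_+^2+\eta_-^2=r+2ws$. Differentiating these two relations yields
\begin{equation}
\delta\frac{d\eta_-}{ds}=\eta_+-w\eta_-,\qquad \delta\frac{d\eta_+}{ds}=w\eta_+-\eta_-,\qquad \Bigl(\delta\frac{d\eta_\pm}{ds}\Bigr)^2=Q(\eta_\pm),
\end{equation}
where $Q(\eta)=r-(1-w^2)\eta^2$. The first derivative is positive, because $2\eta_+(\eta_+-w\eta_-)=r+\delta$. Thus $\eta_-$ increases from $0$ to $\sqrt\lambda$ on $[0,s_1]$, and $Q>0$ on $[0,\sqrt\lambda]$. Consequently $d\eta_+/ds$ cannot vanish on $[0,s_0]$. It is positive at $s=0$, so $\eta_+$ increases from $\sqrt r$ to $\sqrt\lambda$ on that interval. Changing variables in (\ref{two}), we arrive at
\begin{equation}
rI(s_1)=\int_0^{\sqrt\lambda}\frac{\eta^2\,d\eta}{\sqrt{Q(\eta)}}-\int_{\sqrt r}^{\sqrt\lambda}\frac{\eta^2\,d\eta}{\sqrt{Q(\eta)}}=\int_0^{\sqrt r}\frac{\eta^2\,d\eta}{\sqrt{Q(\eta)}}>0.
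\end{equation}
The claim is proved. By (\ref{DI}), $D\ge0$ everywhere off $Z$, and $D>0$ whenever $c\ne0$ and $\lambda$ lies strictly between $u^2$ and $v^2$.

The latter situation does occur if $\lambda<\max v^2$. Indeed, let $(y_1,y_2)$ be a component of the bounded open set where $\max(u^2,v^2)>\lambda$. If $\min(u^2,v^2)\ge\lambda$ throughout it, then $u^2=v^2=\lambda$ at $y_1$, while $|c|\ge\lambda$ on $(y_1,y_2)$. This is impossible, since $y_1\in Z$ is a strict local maximum of $|c|$. As the zeros of $c$ are isolated, $D>0$ on some interval.

Finally, we integrate (\ref{Jder}) between consecutive points of $Z$ and add the results. The terms in $J$ cancel by continuity and vanish at infinity. We conclude that, for every superpotential with $W'>0$,
\begin{equation}
\boxed{\ \int(v^2-\lambda)_{(+)}\,dy-\int(u^2-\lambda)_{(+)}\,dy=2\int W'D\,dy\ge0\ }\label{comparison}
\end{equation}
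for all $\lambda>0$, with strict inequality when $\lambda<\max v^2$.

\section{Widths}

For any density $f$, any set $E$ of length $L$ and any $\lambda>0$,
\begin{equation}
\int_Ef\le\lambda L+\int(f-\lambda)_{(+)},
\end{equation}
with equality if $E=\{f>\lambda\}$. The length of $\{h_{n-1}^2>\lambda\}$ decreases continuously from $\infty$ to $0$ as $\lambda$ runs from $0$ to $\max h_{n-1}^2$. Given $0<L<\infty$, choose $\lambda$ so that this length is $L$. Applying (\ref{comparison}) to the pair (\ref{example}), we get
\begin{equation}
C_n(L)\le\lambda L+\int(h_n^2-\lambda)_{(+)}<\lambda L+\int(h_{n-1}^2-\lambda)_{(+)}=C_{n-1}(L).
\end{equation}
The eigenstates are therefore strictly ordered at every length:
\begin{equation}
\erf(L/2)=C_0(L)>C_1(L)>C_2(L)>\cdots,\qquad 0<L<\infty.\label{chain}
\end{equation}

Now take any state with $\rho_n=0$ for $n<N$. The choice $N=0$ imposes no restriction. From (\ref{dens}) and (\ref{chain}) we obtain the main result: for all measurable sets $E$ and $F$ of finite length,
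\begin{equation}
\boxed{\ \int_Ef_x\,dx\le C_N\Bigl(\frac{|E|}{\ell_x}\Bigr),\qquad \int_Ff_p\,dp\le C_N\Bigl(\frac{|F|}{\ell_p}\Bigr).\ }\label{main}
\end{equation}
Both bounds are attained in the state $|N\rangle$, on superlevel sets of its densities. For a set of positive length, no other state gives equality. In particular, however the oscillator is prepared, the mean fraction of a period that it spends in $E$ is at most $\erf(|E|/2\ell_x)$.

Let us call a width any positive functional $\Lambda$ of a density with two properties. It is multiplied by $\ell$ when the random variable is multiplied by $\ell>0$, and $\Lambda(f)\ge\Lambda(g)$ whenever $f\prec g$. By (\ref{main}), $\Lambda(f_x)\ge\ell_x\Lambda(h_N^2)$ and $\Lambda(f_p)\ge\ell_p\Lambda(h_N^2)$. For any two widths we thus have
\begin{equation}
\boxed{\ \Lambda_1(f_x)\,\Lambda_2(f_p)\ge\frac{\hbar\omega}{\sqrt{\omega^2-\mu^2}}\,\Lambda_1(h_N^2)\,\Lambda_2(h_N^2),\ }\label{product}
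\end{equation}
with equality in $|N\rangle$. The lower bound is exact, and its dependence on the coupling is the same for all widths. We give three consequences for $N=0$.

First, let $L_\alpha$ be the infimum of the lengths of the sets that carry probability at least $\alpha$. This is a width, and
\begin{equation}
L_\alpha(f_x)\,L_\beta(f_p)\ge4\erf^{-1}(\alpha)\erf^{-1}(\beta)\,\frac{\hbar\omega}{\sqrt{\omega^2-\mu^2}},\qquad 0<\alpha,\beta<1.\label{conf}
\end{equation}
Only the ground state gives equality. The same bound holds for the overall widths of Ref.~\cite{uffink}, which are defined with intervals and cannot be smaller. It remains positive for $\alpha+\beta<1$, where the Landau--Pollak relation~\cite{landau} imposes no restriction on instantaneous distributions.

Second, (\ref{main}) shows that the probability of $|x-x_0|\le R$ is at most $\erf(R/\ell_x)$ for every center $x_0$, and similarly for $p$. Integrating the complementary probability against $qR^{q-1}dR$, we find for the moments of $f_x$ and $f_p$
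\begin{equation}
\langle|x-x_0|^q\rangle^{1/q}\,\langle|p-p_0|^{q'}\rangle^{1/q'}\ge g_qg_{q'}\frac{\hbar\omega}{\sqrt{\omega^2-\mu^2}},\qquad g_q=\Bigl(\int|\xi|^qh_0^2\,d\xi\Bigr)^{1/q},
\end{equation}
for all $q,q'>0$. Since $g_2^2=1/2$, the case $q=q'=2$ is (\ref{old}), now for every stationary state.

Third, $f\prec g$ implies $\int\Phi(f)\le\int\Phi(g)$ for convex $\Phi$ with $\Phi(0)=0$~\cite{hlp}. The exponential of the R\'enyi entropy $R_\alpha(f)=(1-\alpha)^{-1}\ln\int f^\alpha$ is therefore a width, and
\begin{equation}
R_\alpha(f_x)+R_\beta(f_p)\ge\ln\frac{\pi\hbar\omega}{\sqrt{\omega^2-\mu^2}}+\frac{\ln\alpha}{2(\alpha-1)}+\frac{\ln\beta}{2(\beta-1)}\label{renyi}
\end{equation}
for all $0<\alpha,\beta\le\infty$, the orders $1$ and $\infty$ being understood as limits.

\section{Coupled oscillators}

A positive definite quadratic Hamiltonian in finitely many degrees of freedom, with arbitrary position-momentum couplings, can be brought to the form $\sum_j\hbar\omega_j(\hat a_j^\dag\hat a_j+\frac12)$~\cite{will}. Let $\hat Y$ be a nonzero real linear combination of the positions and momenta. Collecting the modes of equal frequency into groups $g$, we can write
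\begin{equation}
\hat Y=\sum_g\ell_g\frac{\hat b_g+\hat b_g^\dag}{\sqrt2},\qquad \ell_g\ge0,
\end{equation}
where $\hat b_g$ is a normalized linear combination of the annihilation operators in the group $g$.

Suppose that the distinct frequencies are linearly independent over the rationals. The energy then determines the total occupation of each group, so a stationary state commutes with all these occupations. Its reduction to the modes $\hat b_g$ commutes with each $\hat b_g^\dag\hat b_g$ and is diagonal in their joint number basis. The density of $\hat Y$ is thus a mixture of convolutions of densities $h_{n_g}^2$ dilated by $\ell_g$. By (\ref{chain}), each factor is majorized by the corresponding Gaussian.

This ordering survives convolution. Let $f_i\prec g_i$, where $g_1$ and $g_2$ are symmetric and decreasing, and denote the symmetric decreasing rearrangement by a star. With $E^\star$ the centered interval of length $|E|$, we have
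\begin{equation}
\int_Ef_1*f_2\le\int_{E^\star}f_1^\star*f_2^\star\le\int_{E^\star}g_1*f_2^\star\le\int_{E^\star}g_1*g_2.
\end{equation}
The first step is Riesz's rearrangement inequality~\cite{lieb}. For the other two, recall that a convolution of symmetric decreasing functions is symmetric decreasing. Such a function $\varphi$ is a superposition of indicators of centered intervals, so that $\int f_i^\star\varphi\le\int g_i\varphi$. By induction on the number of groups, every stationary state satisfies
\begin{equation}
\mathrm{Prob}(Y\in E)\le\erf\Bigl(\frac{|E|}{2\sqrt2\,\Delta_0Y}\Bigr),\label{multi}
\end{equation}
where $\Delta_0Y$ is the standard deviation in the ground state. The ground state therefore minimizes every product of widths of such observables.

The condition on the frequencies cannot be dropped. Take two modes with $\omega_2=3\omega_1$, and $\hat Y=\hat X_0^{(1)}+\zeta\hat X_0^{(2)}$. Prepare the first mode in $\sqrt{1-\epsilon^2}|0\rangle+\epsilon|3\rangle$, and the second in the coherent state with real amplitude and $\langle\hat X_0^{(2)}\rangle=\sqrt3\,\epsilon/\zeta$. Averaging over $\phi=\omega_1t\in[0,2\pi]$ gives a stationary state. At the phase $\phi$, the variable $\zeta X_0^{(2)}$ is Gaussian with mean $\sqrt3\,\epsilon\cos3\phi$ and variance $\zeta^2/2$. Since $h_3=h_0(2\xi^3-3\xi)/\sqrt3$, the density of the first mode for $\xi=O(\epsilon)$ is
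\begin{equation}
|\psi_\phi(\xi)|^2=\pi^{-1/2}\bigl[1-\epsilon^2-\xi^2-2\sqrt3\,\epsilon\,\xi\cos3\phi+O(\epsilon^4)\bigr].
\end{equation}
As $\zeta\to0$, the stationary density of $\hat Y$ at the origin tends to
\begin{equation}
\frac1{2\pi}\int_0^{2\pi}\bigl|\psi_\phi(-\sqrt3\,\epsilon\cos3\phi)\bigr|^2d\phi=\pi^{-1/2}\Bigl[1+\frac{\epsilon^2}{2}+O(\epsilon^4)\Bigr].
\end{equation}
The maximum of the ground-state density is $[\pi(1+\zeta^2)]^{-1/2}$. Choosing first $\epsilon$ and then $\zeta$ small enough, we see that (\ref{multi}) fails for a short interval around the origin.

\section{Variances in anharmonic potentials}

For the variances, the potential need not be harmonic. Replace $\frac12m\omega^2x^2$ in (\ref{ham}) by a twice continuously differentiable $V(x)$ such that
\begin{equation}
V''(x)\le m\omega^2,\qquad U(x):=V(x)-\tfrac12m\mu^2x^2\ge Ax^2-B\label{pot}
\end{equation}
for some $A>0$ and $B$. This class includes double wells, such as $V=\frac12m\omega^2x^2-V_0\ln\cosh(x/x_0)$ with large $V_0>0$. With $\hat P=\hat p+m\mu\hat x$, the Hamiltonian is $\hat P^2/2m+U(\hat x)$, where $U''\le m\Omega^2$.

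In a state of finite mean energy, (\ref{pot}) keeps $\Delta x$ and $\Delta P$ bounded in time. Taylor's formula shows that $U$ grows at most quadratically and that $U'^2\le2m\Omega^2(U-\inf U)$. Thus $U'$ grows at most linearly, and all the moments below are finite. Let $M=(\Delta x)^2$, and let $K=\Cov(\hat x,\hat P)$ be the symmetrized covariance. The equations of motion give
\begin{equation}
\dot M=\frac{2K}{m},\qquad \dot K=\frac{(\Delta P)^2}{m}-\Cov\bigl(\hat x,U'(\hat x)\bigr).\label{ehr}
\end{equation}
If $f$ is the instantaneous position density, then
\begin{equation}
\Cov(\hat x,U')=\frac12\iint(x-x')\bigl[U'(x)-U'(x')\bigr]f(x)f(x')\,dx\,dx'\le m\Omega^2M.\label{cov}
\end{equation}

Denote the average over $0\le t\le T$ by a bar. Since $M$ and $K$ are bounded, the averages of $\dot M$ and $\dot K$ are $O(1/T)$. Heisenberg's inequality for $\hat x$ and $\hat P$, together with the convexity of $1/M$, then yields
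\begin{equation}
m^2\Omega^2\,\overline M\ge\overline{(\Delta P)^2}+O(1/T)\ge\frac{\hbar^2}{4\overline M}+O(1/T).\label{vir}
\end{equation}
Hence $\liminf_{T\to\infty}\overline M\ge\hbar/(2m\Omega)$. Furthermore $\Cov(\hat x,\hat p)=K-m\mu M$ has the average $-m\mu\overline M+O(1/T)$. The Robertson--Schr\"odinger inequality~\cite{schr} states that $\Delta x\Delta p\ge[\hbar^2/4+\Cov(\hat x,\hat p)^2]^{1/2}$, and its right-hand side is convex in the covariance. Averaging it, we obtain
\begin{equation}
\boxed{\ \liminf_{T\to\infty}\frac1T\int_0^T\Delta x\,\Delta p\;dt\ge\frac\hbar2\sqrt{1+\frac{\mu^2}{\Omega^2}}=\frac{\hbar\omega}{2\sqrt{\omega^2-\mu^2}}\ }\label{anh}
\end{equation}
for every potential satisfying (\ref{pot}) and every state of finite mean energy.

In a stationary state the product is constant and obeys (\ref{old}) itself. If $\mu\ne0$, equality then requires $M=\hbar/(2m\Omega)$, and hence equality in (\ref{cov}) and in Heisenberg's inequality for $\hat x$ and $\hat P$. The latter makes the state Gaussian, so that $f>0$ everywhere, and (\ref{cov}) then forces $V''\equiv m\omega^2$. The harmonic ground state is thus the only stationary minimizer in the whole class.

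\section{Concluding remarks}

The bound of Ref.~\cite{hamd} is one member of the family (\ref{main}), (\ref{product}), which is exact for every width and for every lowest occupied level. It also extends to anharmonic potentials in the form (\ref{anh}). For nonstationary states some averaging is necessary, as the real Gaussian shows. We have not extended (\ref{main}) to anharmonic potentials, nor classified the resonances for which (\ref{multi}) fails.

Some special cases were known. The limit $L\to0$ of (\ref{chain}) is the decrease of $\max h_n^2$ with $n$, which goes back to Sz\'asz and Indritz~\cite{szasz}, and our $r$ is an auxiliary function of the classical Sonin type. For conjugate orders, $1/\alpha+1/\beta=2$, inequality (\ref{renyi}) also follows from the entropic relations of Refs.~\cite{bb}, applied to two quadratures a quarter of a period apart. Majorization is stronger than the ordering of R\'enyi entropies, as the phenomenon of catalysis shows~\cite{jon}, and (\ref{main}) and (\ref{conf}) use this additional strength. Entropic bounds that involve the position-momentum covariance are studied in Ref.~\cite{walb}, and optimal constants in time-averaged oscillator estimates with radial weights in Ref.~\cite{suz}.

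The idea of stating uncertainty relations through majorization is taken from Refs.~\cite{part}. The vacuum is known to majorize all Husimi functions~\cite{ls}, the nonnegative Wigner functions of mixtures of Fock states~\cite{vanb}, and nonnegative radially binned Wigner functions~\cite{liu}. The last work also uses superpositions of $|0\rangle$ and $|3\rangle$ to build counterexamples, in phase space. A majorization ladder for the output spectra of Gaussian channels is proved in Ref.~\cite{vh}. These results concern phase-space distributions or spectra. To our knowledge, the comparison theorem (\ref{comparison}) and the resulting bounds on the concentration of the position and momentum distributions are new.

\begin{thebibliography}{99}
\bibitem{heis} W. Heisenberg, Z. Phys. \textbf{43}, 172 (1927); E. H. Kennard, Z. Phys. \textbf{44}, 326 (1927).
\bibitem{hamd} Y. Hamdouni, \emph{Exact lower bound of the uncertainty principle product for the harmonic oscillator with position-momentum coupling}, arXiv:2402.07842.
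\bibitem{hlp} G. H. Hardy, J. E. Littlewood and G. P\'olya, Messenger Math. \textbf{58}, 145 (1929); K.-M. Chong, Canad. J. Math. \textbf{26}, 1321 (1974).
\bibitem{susy} F. Cooper, A. Khare and U. Sukhatme, Phys. Rep. \textbf{251}, 267 (1995).
\bibitem{uffink} J. B. M. Uffink and J. Hilgevoord, Found. Phys. \textbf{15}, 925 (1985).
\bibitem{landau} H. J. Landau and H. O. Pollak, Bell Syst. Tech. J. \textbf{40}, 65 (1961).
\bibitem{will} J. Williamson, Amer. J. Math. \textbf{58}, 141 (1936).
\bibitem{lieb} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed. (American Mathematical Society, Providence, 2001), Chap.~3.
\bibitem{schr} E. Schr\"odinger, Sitzungsber. Preuss. Akad. Wiss., Phys.-Math. Kl., 296 (1930); H. P. Robertson, Phys. Rev. \textbf{46}, 794 (1934).
\bibitem{szasz} O. Sz\'asz, J. Indian Math. Soc. \textbf{15}, 129 (1951); J. Indritz, Proc. Amer. Math. Soc. \textbf{12}, 981 (1961).
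\bibitem{bb} I. Bia{\l}ynicki-Birula and J. Mycielski, Commun. Math. Phys. \textbf{44}, 129 (1975); W. Beckner, Ann. Math. \textbf{102}, 159 (1975); I. Bia{\l}ynicki-Birula, Phys. Rev. A \textbf{74}, 052101 (2006).
\bibitem{jon} D. Jonathan and M. B. Plenio, Phys. Rev. Lett. \textbf{83}, 3566 (1999).
\bibitem{walb} S. P. Walborn and N. J. Cerf, \emph{Entropic uncertainty relations incorporating position-momentum correlations}, arXiv:2612.43831.
\bibitem{suz} S. Suzuki, \emph{Optimal constants of smoothing estimates for quantum harmonic oscillators}, arXiv:2606.03076.
\bibitem{part} M. H. Partovi, Phys. Rev. A \textbf{84}, 052117 (2011); S. Friedland, V. Gheorghiu and G. Gour, Phys. Rev. Lett. \textbf{111}, 230401 (2013); Z. Van Herstraeten, M. G. Jabbour and N. J. Cerf, \emph{Continuous majorization in quantum phase space}, arXiv:2108.09167.
\bibitem{ls} E. H. Lieb and J. P. Solovej, Acta Math. \textbf{212}, 379 (2014).
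\bibitem{vanb} L. Vanbever, \emph{In Wigner phase space, convolution explains why the vacuum majorizes mixtures of Fock states}, arXiv:2104.14996.
\bibitem{liu} A.-X. Liu and C.-F. Qiao, \emph{Radial coarse graining restores vacuum majorization in Wigner phase space}, arXiv:2609.23277.
\bibitem{vh} Z. Van Herstraeten, M. G. Jabbour and N. J. Cerf, \emph{Majorization ladder in bosonic Gaussian channels}, arXiv:2209.08384.
\end{thebibliography}

\end{document}
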